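\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=3cm]{geometry}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\WE}{W_{\rm EH}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Einstein gravity as an exact bilocal stress-tensor flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliminating the metric of Einstein gravity at its saddle deforms a field theory by a term bilocal in the stress tensor, followed by an infinite series of graviton trees. We show that one flow equation generates the whole series. The equation is exactly quadratic in the deformed stress tensor, and its kernel depends neither on the coupling $\lambda$ nor on the seed theory. We derive a necessary and sufficient condition for a bilocal flow to reproduce a given gravitational action, and solve it for every action with an invertible gauge-fixed Hessian. For Einstein gravity in $d\geq3$ we then give a covariant solution with no gauge fixing and no reference metric: the proper-time graviton propagator on a metric that evolves by Ricci flow. Around flat space, and around closed Einstein manifolds with a positive graviton operator, the deformed theory is classically equivalent to the seed coupled to Einstein gravity, to all orders in $\lambda$. The flow defined by the ordinary graviton Green's function departs from Einstein gravity at order $\lambda^2$.
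\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

The attempt to recover spacetime dynamics from field theory goes back to Sakharov \cite{Sakharov}. Holography achieves this with an extra dimension \cite{Maldacena}. In the same dimension, the Weinberg--Witten theorem \cite{WW} points toward non-local constructions.

Stress-tensor deformations give a concrete setting for the problem. The two-dimensional $T\bar T$ deformation \cite{SZ,CNST} is equivalent to a coupling to topological or massive gravity \cite{DGM,Cardy,Tolley}. Much of its power comes from having a single flow equation, quadratic in the stress tensor and common to all seeds, that fixes the theory at every order. In higher dimensions, local flows can be solved by a field-dependent metric \cite{CRT,RHY,HOR} and are related to massive and Ricci-based gravity \cite{MNT,BHMOT}. There the graviton propagates only if an Einstein--Hilbert term is added separately. Non-local couplings of two stress tensors appear in \cite{BKN,KMNT}.

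Xie, Li, Xu and He \cite{XLXH}, extending \cite{LXH}, identified the deformation that corresponds to Einstein gravity at leading order. They add $\frac{l^2}{2\lambda}\int\sqrt g\,R$ to a seed action $\hat S$, where $l$ is a length, and eliminate the metric around a vacuum background $\hg$. The result is
\begin{equation}\label{leading}
\hat S+\frac{\lambda}{2l^2}\int d^dx\,d^dy\sqrt{\hg(x)\hg(y)}\;\hat T^{\mu\nu}(x)\,G_{\mu\nu\rho\sigma}(x,y)\Big(\hat T^{\rho\sigma}-\frac{\tr\hat T}{d-2}\hg^{\rho\sigma}\Big)(y)+O(\lambda^2),
\end{equation}
with $G$ the graviton Green's function. Their second-order term is no longer bilocal in $\hat T$, and each further order brings a new graviton vertex. More recently, Li, Li, Liu and He \cite{LLLH} used the Green's function on a general metric as the kernel of a flow, and computed the induced gravitational action at first order in $\lambda$. To our knowledge, no closed stress-tensor flow has been shown to reproduce nonlinear Einstein gravity in the same dimension.

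In this paper we construct such a flow. For vanishing cosmological constant it is
\begin{equation}\label{main}
\partial_\lambda S^{(\lambda)}[\gamma,\psi]=\frac1{l^2}\int_0^\infty d\tau\int d^dx\sqrt{\gamma_\tau}\,\Big(t_{\mu\nu}t^{\mu\nu}-\frac12(\tr t)^2\Big).
\end{equation}
Here $\gamma_\tau$ is the Ricci flow starting at $\gamma$. The tensor $t$ solves the Lichnerowicz heat equation along this flow, starting from $T^{(\lambda)}-\gamma\tr T^{(\lambda)}/(d-2)$, where $T^{(\lambda)}$ is the stress tensor of the deformed theory. Equation \eqref{main} gives \eqref{leading} at first order and needs no correction at any higher order. It is an instance of a general correspondence between bilocal flows and gravitational actions, which we establish in both directions. The results are classical and hold to all orders in $\lambda$. We make no claim about convergence of the series.

Several ingredients are known. The method of characteristics for stress-tensor flows is developed in \cite{CRT,Hou,RHY,HOR}. Our exactness condition is the identity obeyed by Synge's world function \cite{Synge}, applied to the space of metrics. The heat equation for the Ricci tensor is due to Hamilton \cite{Hamilton}, and Ricci flow is a gradient flow of the Einstein--Hilbert action for an indefinite DeWitt metric, see e.g.\ \cite{HW}. Barvinsky \cite{Barvinsky} wrote that action as a non-local curvature expansion starting at second order. Perturbative Ricci flow is used for renormalization in \cite{HKKW}. Ricci flow also enters \cite{BMT,MT}, as the metric flow of a local deformation of matter that is already coupled to gravity. In \eqref{main}, the Ricci-flow time is instead integrated over, and the flow parameter is Newton's constant.

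Section~\ref{sec:general} develops the general correspondence, and section~\ref{sec:einstein} constructs the covariant flow and proves its equivalence to Einstein gravity. Section~\ref{sec:examples} contains two explicit checks and shows that the ordinary Green's function fails at second order. Open problems are collected in section~\ref{sec:conclusion}. Appendix~\ref{app} proves that the proper-time integrals converge.

\section{Gravitational description of bilocal stress-tensor flows}\label{sec:general}

In this section we determine which bilocal flows reproduce a given gravitational saddle, and construct one explicitly.

\subsection{General setup}\label{sec:setup}

We work in Euclidean signature with $d\geq3$. A prime denotes $\delta/\delta g_{\mu\nu}$, so that $S'=-\frac12\sqrt g\,T^{\mu\nu}$. The bracket $\langle\cdot,\cdot\rangle$ is the integrated pairing of a tensor density with a tensor.

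Following \cite{XLXH}, consider the action $\hat S[g,\psi]+W[g]/\lambda$, where $\hat S$ is a local seed and $W[\hg]=W'[\hg]=0$. We call $W$ \emph{nondegenerate} if its Hessian $K=W''[\hg]$ is invertible. For a covariant theory this requires a gauge-fixing term. The saddle equation
\begin{equation}\label{saddle}
W'[g^*]+\lambda\hat S'[g^*,\psi]=0
\end{equation}
then has a unique solution $g^*=\hg+\lambda h_{[1]}+O(\lambda^2)$, with $h_{[1]}=-K^{-1}\hat S'[\hg,\psi]$. The saddle value is
\begin{align}
S^{(\lambda)}_{\rm grav}&=\hat S[g^*,\psi]+\frac1\lambda W[g^*]\notag\\
&=\hat S-\frac\lambda2\langle\hat S',K^{-1}\hat S'\rangle+\lambda^2\Big(\frac12\langle h_{[1]},\hat S''h_{[1]}\rangle+W_3(h_{[1]})\Big)+O(\lambda^3),\label{value}
\end{align}
where the second line is evaluated at $\hg$, and $W_n(h)$ is the term of degree $n$ in $W[\hg+h]$.

We compare \eqref{value} with the solution of a bilocal flow,
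\begin{equation}\label{flow}
\partial_\lambda S^{(\lambda)}[\gamma,\psi]=-H\big(\gamma,S^{(\lambda)\prime}\big),\qquad
H(\gamma,p)=\frac12\langle p,\cG[\gamma]p\rangle,\qquad S^{(0)}=\hat S .
\end{equation}
The kernel $\cG[\gamma]$ is symmetric, independent of $\lambda$ and $\psi$, and invertible at $\gamma=\hg$. Equation \eqref{flow} determines $S^{(\lambda)}$ recursively in $\lambda$. Because it contains metric derivatives, the kernel is needed away from $\hg$ even if one only wants $S^{(\lambda)}[\hg,\psi]$.

All functionals are treated as formal Taylor series in $\gamma-\hg$ and $\lambda$. Each coefficient is a finite sum of tree diagrams, and these are well defined in the following two settings.
\begin{itemize}
\item[(A)] The manifold is closed, and all fields and functional derivatives are smooth.
\item[(B)] The background is flat $\mathbb R^d$, and every vertex of the seed has a matter leg. Functionals are specified by their momentum-space vertices at non-exceptional momenta, meaning that no non-empty proper subset of the momenta sums to zero.
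\end{itemize}
Total derivatives drop out in both cases. In (B), the kernels constructed below have rational vertices. Our identities therefore extend to complex momenta away from poles, which is how on-shell plane waves are to be understood. The arguments of the present section are algebraic. They also hold on any other background where the trees converge and integration by parts is allowed, as is already required to write \eqref{value}.

\subsection{Metric flow}\label{sec:char}

We first solve \eqref{flow} by characteristics. Fix $\psi$, and for $0\leq u\leq1$ let $g(u)=\hg+O(\lambda)$ solve
\begin{equation}\label{curve}
\frac{dg}{du}=\cG[g]P,\qquad P(u)\equiv\lambda\,S^{(u\lambda)\prime}[g(u),\psi].
\end{equation}
The value of $g$ at either end of the interval determines the curve, and each order in $\lambda$ is a polynomial in $u$. Write $\cG'(p,q)$ for the metric derivative of $\langle p,\cG[g]q\rangle$ at fixed $p$ and $q$. The metric derivative of \eqref{flow} is $\partial_\lambda S'=-S''\cG S'-\frac12\cG'(S',S')$. The terms containing $S''$ cancel in $dP/du$, which leaves Hamilton's equations
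\begin{equation}\label{hamilton}
\frac{dg}{du}=\cG P,\qquad\frac{dP}{du}=-\frac12\cG'(P,P).
\end{equation}
In particular, $H(g,P)$ is independent of $u$.

Along the curve, the derivative of $S^{(u\lambda)}[g(u),\psi]$ is $(-H+2H)/\lambda$, with $H=H(g,P)$. The derivative of $\delta S^{(u\lambda)}/\delta\psi$ vanishes, since the contribution $-\langle\delta S'/\delta\psi,\cG P\rangle$ from \eqref{flow} cancels the one from $dg/du$. Therefore
\begin{align}
P(0)&=\lambda\hat S'[g(0),\psi],\label{tr1}\\
S^{(\lambda)}[g(1),\psi]&=\hat S[g(0),\psi]+\frac1\lambda H\big(g(0),P(0)\big),\label{tr2}\\
\frac{\delta S^{(\lambda)}}{\delta\psi}[g(1),\psi]&=\frac{\delta\hat S}{\delta\psi}[g(0),\psi].\label{tr3}
\end{align}
The deformed theory on $g(1)$ is thus described by the seed on $g(0)$. It remains to decide when $g(0)$ is a gravitational saddle.

\subsection{Exactness condition}\label{sec:exact}

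The condition is that $W/\lambda$ itself solves the flow equation, that is,
\begin{equation}\label{eikonal}
\frac12\big\langle W'[g],\cG[g]\,W'[g]\big\rangle=W[g].
\end{equation}
Assume \eqref{eikonal} and $W'[\hg]=0$. We do not yet assume nondegeneracy, so that the argument will also apply to a covariant action. For a solution of \eqref{hamilton} with $g-\hg$ and $P$ of order $\lambda$, define
\begin{equation}
Z(u)=(1-u)P(u)+W'[g(u)].
\end{equation}
We claim that $Z$ \emph{vanishes identically} in each of two cases:
\begin{equation}\label{cases}
\text{(a)}\ \ Z(0)=0;\qquad\qquad\text{(b)}\ \ g(1)=\hg\ \text{ and }\ P(1)\in\operatorname{im}W''[\hg].
\end{equation}

To prove this, put $\sigma=1-u$. From \eqref{hamilton},
\begin{equation}
\sigma\frac{dZ}{du}=-\sigma P-\frac{\sigma^2}{2}\cG'(P,P)+\sigma W''\cG P .
\end{equation}
The derivative of \eqref{eikonal} is $W''\cG W'+\frac12\cG'(W',W')=W'$. Inserting $W'=Z-\sigma P$ in this identity and comparing, we find
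\begin{equation}\label{Zeq}
\sigma\frac{dZ}{du}=(W''\cG-1)Z+\frac12\cG'(Z,Z)-\sigma\,\cG'(Z,P).
\end{equation}
Let $\Pi=W''[\hg]\,\cG[\hg]$. The quadratic part of \eqref{eikonal} says that $\Pi\,W''[\hg]=W''[\hg]$, so $\Pi$ is a projector onto the image of $W''[\hg]$.

Suppose that $\lambda^kZ_k(u)$ is the lowest non-zero term of $Z$. Since $Z$ and $P$ are $O(\lambda)$, equation \eqref{Zeq} gives $\sigma\,dZ_k/du=(\Pi-1)Z_k$. Hence
\begin{equation}
Z_k=a+(1-u)\,b,\qquad\Pi a=a,\qquad\Pi b=0,
\end{equation}
with $a$ and $b$ independent of $u$. In case (a), $a+b=0$, and applying $\Pi$ gives $a=b=0$. In case (b), $Z(1)=0$ and $dZ/du|_{u=1}=(\Pi-1)P(1)=0$, so again $a=b=0$. This contradiction proves the claim.

When $Z$ vanishes, its value at $u=0$ and \eqref{eikonal} give
\begin{equation}\label{start}
W'[g(0)]=-P(0),\qquad W[g(0)]=H\big(g(0),P(0)\big).
\end{equation}
Now let $W$ be nondegenerate, and take the curve \eqref{curve} with $g(1)=\hg$. Case (b) applies for every $\psi$. By \eqref{tr1} and \eqref{start}, the metric $g(0)$ solves \eqref{saddle}. Equation \eqref{tr2} then becomes
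\begin{equation}\label{equal}
S^{(\lambda)}[\hg,\psi]=S^{(\lambda)}_{\rm grav}\qquad\text{to all orders in }\lambda .
\end{equation}

Conversely, every kernel determines exactly one nondegenerate solution $\widetilde W$ of \eqref{eikonal}. The quadratic order fixes its Hessian to be $\cG[\hg]^{-1}$. At order $n\geq3$, the term $\widetilde W_n$ enters the left side only through $\langle\widetilde W_n',h\rangle=n\widetilde W_n$, so $(n-1)\widetilde W_n$ is fixed by lower orders. By \eqref{equal}, the flow computes the saddle value of $\widetilde W$. If another nondegenerate action $W$ first differs from $\widetilde W$ at degree $n$, the two saddle values differ by
\begin{equation}
\lambda^{n-1}(W_n-\widetilde W_n)(h_{[1]})+O(\lambda^n)\qquad(n\geq3).
\end{equation}
For $n=2$ they differ at first order, by \eqref{value}. The seed $\hat S=\langle\psi,g\rangle$, with $\psi$ a tensor density, makes $h_{[1]}$ arbitrary, so the difference cannot vanish for all seeds.

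We have shown that \emph{a bilocal flow reproduces the saddle value of a nondegenerate action $W$ for every seed if and only if \eqref{eikonal} holds, and that every flow \eqref{flow} does so for exactly one such $W$.}

\subsection{Kernel for a general gravitational action}\label{sec:average}

Every nondegenerate $W$ admits such a kernel. Existence could be inferred from the Morse lemma, but there is also a direct formula. Given $\gamma$, define $g_s$ for $0\leq s\leq1$ by $W'[g_s]=s\,W'[\gamma]$. This path is unique because $K$ is invertible, and it runs from $\hg$ to $\gamma$. Set
\begin{equation}\label{average}
\cG[\gamma]=2\int_0^1ds\,s\;W''[g_s]^{-1}.
\end{equation}
Since $dg_s/ds=W''[g_s]^{-1}W'[\gamma]$, we have
\begin{equation}
W[\gamma]=\int_0^1ds\,\Big\langle W'[g_s],\frac{dg_s}{ds}\Big\rangle=\frac12\big\langle W'[\gamma],\cG[\gamma]W'[\gamma]\big\rangle,
\end{equation}
which is \eqref{eikonal}.

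For the Einstein--Hilbert action with the de Donder term, the kernel \eqref{average} generates the entire deformed action defined in \cite{XLXH}, in the same gauge and for off-shell $\psi$. The formula equally covers higher-curvature actions and backgrounds with negative modes, provided that $K$ is invertible.

As a check, iterating \eqref{flow} gives the coefficient of $\lambda^2$,
\begin{equation}\label{second}
S_{[2]}=\frac12\langle h_{[1]},\hat S''h_{[1]}\rangle-\frac14\big\langle\hat S',(\delta_{h_{[1]}}\cG)\hat S'\big\rangle .
\end{equation}
At $\hg$, the first variation of \eqref{average} is $2\int_0^1s^2ds=\frac23$ times that of $W''^{-1}$. The last term of \eqref{second} is therefore $\frac14\cdot\frac23\cdot6\,W_3=W_3$, in agreement with \eqref{value}.

\section{Covariant non-local deformation for Einstein gravity}\label{sec:einstein}

The kernel \eqref{average} depends on a reference metric and a gauge. For Einstein gravity, both can be removed.

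\subsection{Conventions}

Allowing a cosmological constant $(d-2)c/2$, we take
\begin{equation}
\WE[g]=\frac{l^2}{2}\int d^dx\sqrt g\,\big(R-(d-2)c\big)-w_0,\qquad E_{\mu\nu}=R_{\mu\nu}-c\,g_{\mu\nu}.
\end{equation}
The background obeys $E[\hg]=0$, and the constant $w_0$ sets $\WE[\hg]=0$. The normalization is that of \cite{XLXH}, so $\lambda/l^2=-8\pi G_N$. For symmetric tensors define
\begin{align}
(s,t)_g&=\int d^dx\sqrt g\,s_{\mu\nu}t^{\mu\nu},\qquad\cD s=s-\frac12g\tr s,\qquad B_\nu(s)=\nabla^\mu(\cD s)_{\mu\nu},\notag\\
(L_gs)_{\mu\nu}&=-\Box s_{\mu\nu}-2R_{\mu\rho\nu\sigma}s^{\rho\sigma}+2R_{(\mu}{}^{\rho}s_{\nu)\rho}-2c\,s_{\mu\nu}.
\end{align}
The shifted Lichnerowicz operator $L_g$ is self-adjoint and commutes with $\cD$. At $\hg$ its last two terms cancel, and it becomes the graviton operator $\hat L$ whose inverse appears in \eqref{leading}.

We use the standard variation formulas and the contracted Bianchi identity \cite{Besse}. For every metric and every variation $h$,
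\begin{equation}\label{var}
\WE'=-\frac{l^2}{2}\sqrt g\,\cD E,\qquad\delta_hE_{\mu\nu}=\frac12(L_gh)_{\mu\nu}+\nabla_{(\mu}B_{\nu)}(h),\qquad B(E)=0 .
\end{equation}
At $\hg$, with $\hat N=-\hat\Box-c$ acting on vectors, one also has
\begin{equation}\label{comm}
B(\delta_hE)=0,\qquad B\big(\hat\nabla_{(\mu}\xi_{\nu)}\big)=-\frac12\hat N\xi,\qquad B(\hat Lh)=\hat NB(h).
\end{equation}
The first relation is the linearized Bianchi identity, the second follows by commuting derivatives, and together they imply the third.

In this section we assume either setting (B) with $c=0$, or setting (A) with $\hat L>0$. In the latter case $\hat L\hg=-2c\hg$ forces $c<0$. Thus $\hat L$ and $\hat N$ are invertible in both settings. Every closed hyperbolic manifold is an example. For sectional curvature $-1$, one has $\hat L=-\hat\Box+2(d-1)$ on pure traces and $\hat L=-\hat\Box-2$ on traceless tensors, where the Bochner formula gives $-\hat\Box\geq d$ \cite{Koiso,Besse}.

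\subsection{Ricci-flow kernel}

Given a metric $\gamma$ and a symmetric tensor $T$, solve
\begin{align}
\partial_\tau\gamma_\tau&=-2E[\gamma_\tau],&\gamma_0&=\gamma,\label{ricci}\\
\partial_\tau t_\tau&=-L_{\gamma_\tau}t_\tau,&t_0&=\cD^{-1}T=T-\frac{\tr T}{d-2}\,\gamma,\label{heat}
\end{align}
where $t_\tau$ has lower indices. The deformation is defined by
\begin{equation}\label{cov}
\partial_\lambda S^{(\lambda)}[\gamma,\psi]=\cO\big[\gamma;T^{(\lambda)}\big],\qquad
\cO[\gamma;T]=\frac1{l^2}\int_0^\infty d\tau\,\big(t_\tau,\cD t_\tau\big)_{\gamma_\tau}.
\end{equation}
Appendix~\ref{app} shows that \eqref{ricci} and \eqref{heat} have unique solutions and that the integral converges at each order in $\gamma-\hg$. Uniqueness implies that $\cO$ is invariant under diffeomorphisms acting on $\gamma$ and $T$.

Since $t_\tau$ is linear in $T$, this is a flow of the form \eqref{flow}, with $H=-\cO$. At $\gamma=\hg$ the Ricci flow is stationary and $t_\tau=e^{-\tau\hat L}t_0$. Hence
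\begin{equation}\label{onshell}
\cO[\hg;T]=\frac1{2l^2}\big(T,\hat L^{-1}\cD^{-1}T\big)_{\hg},\qquad\cG[\hg]^{-1}=K\equiv-\frac{l^2}{4}\sqrt{\hg}\,\cD\hat L,
\end{equation}
which reproduces \eqref{leading}.

At $\tau=0$, the integrand of \eqref{cov} is $T_{\mu\nu}T^{\mu\nu}-(\tr T)^2/(d-2)$. This is the local operator associated with Ricci flow in \cite{MT}. In four dimensions it deforms Maxwell theory into Born--Infeld theory \cite{CINT,MNT}.

We now verify the exactness condition. By \eqref{var}, the stress tensor of $\WE$ is $T_W=l^2\cD E$, so the corresponding initial value is $t_0=l^2E$. Insert $h=-2E$ in the variation of $E$. The Bianchi identity removes the last term and gives Hamilton's equation
\begin{equation}\label{Eheat}
\partial_\tau E[\gamma_\tau]=-L_{\gamma_\tau}E[\gamma_\tau].
\end{equation}
This is the same equation as \eqref{heat}, so $t_\tau=l^2E[\gamma_\tau]$ for all $\tau$. On the other hand,
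\begin{equation}
\frac{d}{d\tau}\WE[\gamma_\tau]=\langle\WE',-2E\rangle=l^2(E,\cD E)_{\gamma_\tau}.
\end{equation}
Appendix~\ref{app} shows that $\WE[\gamma_\tau]\to0$ as $\tau\to\infty$. Integrating over $\tau$, we obtain
\begin{equation}\label{key}
\cO[\gamma;T_W]=l^2\int_0^\infty d\tau\,(E,\cD E)_{\gamma_\tau}=-\WE[\gamma].
\end{equation}
This is \eqref{eikonal} for the Einstein--Hilbert action without gauge fixing. Around flat space, its lowest order is Barvinsky's formula $\WE\simeq\frac{l^2}2\int(R^{\mu\nu}-\frac12Rg^{\mu\nu})\Box^{-1}R_{\mu\nu}$ \cite{Barvinsky}.

\subsection{Equivalence to all orders}\label{sec:equiv}

Let $\hat S$ be any diffeomorphism-invariant seed, and let $S^{(\lambda)}$ solve \eqref{cov}. Write $g^*=g(0)$ for the starting point of the curve \eqref{curve} that ends at $g(1)=\hg$. Our main result is that the following statements hold to all orders in $\lambda$.
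\begin{itemize}
\item[(i)] \emph{If $\psi$ solves the field equations of $S^{(\lambda)}[\hg,\psi]$, then $(g^*,\psi)$ solves the seed field equations and the Einstein equations}
\begin{equation}\label{einstein}
R^*_{\mu\nu}-\frac12R^*g^*_{\mu\nu}+\frac{(d-2)c}{2}\,g^*_{\mu\nu}=-\frac{\lambda}{l^2}\hat T^*_{\mu\nu}.
\end{equation}
\emph{Moreover, $S^{(\lambda)}[\hg,\psi]=\hat S[g^*,\psi]+\WE[g^*]/\lambda$.}
\item[(ii)] \emph{Every power-series solution of the Einstein--matter system with $g=\hg+O(\lambda)$ arises in this way, up to a diffeomorphism.}
\item[(iii)] \emph{For arbitrary $\psi$, $S^{(\lambda)}[\hg,\psi]$ is the saddle value of $\hat S+(\WE+W_{\rm gf})/\lambda$. Here $W_{\rm gf}$ is a gauge-fixing term that does not depend on the seed, and its leading part is the de Donder term.}
\end{itemize}

We first identify the image of $\WE''[\hg]$. By \eqref{var}, $\WE''[\hg]h=-\frac{l^2}2\sqrt{\hg}\,\cD\,\delta_hE$, and this is conserved by \eqref{comm}. Conversely, suppose that $\cD s$ is conserved, so $B(s)=0$. Then $h=2\hat L^{-1}s$ satisfies $\hat NB(h)=0$. Hence $B(h)=0$ and $\delta_hE=s$. The image therefore consists exactly of the conserved densities.

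To prove (i), note that $S^{(\lambda)}$ is diffeomorphism invariant, because $\hat S$ and $\cO$ are. Its stress tensor is therefore conserved when $\psi$ is on shell. Thus $P(1)=-\frac\lambda2\sqrt{\hg}\,T^{(\lambda)}$ lies in the image just found. In view of \eqref{key}, case (b) of \eqref{cases} applies to $\WE$. Equations \eqref{start} and \eqref{tr1} give \eqref{einstein}, equation \eqref{tr2} gives the value of the action, and \eqref{tr3} gives the seed field equations.

To prove (ii), start the curve \eqref{curve} at $g(0)=g$. The Einstein equations say that $Z(0)=0$, so case (a) applies. At $u=1$ it gives $E[g(1)]=0$. By \eqref{tr3}, $\psi$ solves the deformed field equations on $g(1)$. It remains to show that $g(1)$ is diffeomorphic to $\hg$. Let $\lambda^kh$ be the lowest term of $g(1)-\hg$, so that $\delta_hE=0$. By \eqref{comm},
\begin{equation}\label{split}
h_{\mu\nu}=h^\perp_{\mu\nu}-2\hat\nabla_{(\mu}\big(\hat N^{-1}B(h)\big)_{\nu)},\qquad B(h^\perp)=0 .
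\end{equation}
The second term is pure gauge and does not change $E$. Hence $\hat Lh^\perp=0$, and $h^\perp=0$. A diffeomorphism of order $\lambda^k$ then removes $h$. Iterating, and applying the same diffeomorphisms to $(g,\psi)$, proves (ii).

To prove (iii), let $\widetilde W$ be the nondegenerate action that section~\ref{sec:exact} assigns to the kernel of \eqref{cov}. The flow computes its saddle value for all $\psi$. We must show that $W_{\rm gf}=\widetilde W-\WE$ is a gauge-fixing term.

For any tensor $v=O(\lambda)$, solve \eqref{hamilton} with $g(1)=\hg$ and $P(1)=-Kv$. Then $g(0)=\hg+v+O(v^2)$, which can be inverted to give $v=v[g(0)]$. Define the gauge function
\begin{equation}
\chi[g]=B\big(v[g]\big)=B(g-\hg)+O\big((g-\hg)^2\big),
\end{equation}
with $B$ taken at $\hg$. If $\chi=0$, then $Kv$ is conserved by \eqref{comm}. Equation \eqref{start} then holds for both $\widetilde W$ and $\WE$, along the same curve. Thus $W_{\rm gf}$ and its first derivative vanish on $\chi=0$. The decomposition \eqref{split} makes $(v^\perp,\chi)$ a system of coordinates on metrics, so every term of $W_{\rm gf}$ is at least quadratic in $\chi$. Finally, \eqref{var} and \eqref{onshell} give
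\begin{equation}
W_{\rm gf}[\hg+h]=-\frac{l^2}{4}\int d^dx\sqrt{\hg}\,B_\mu(h)B^\mu(h)+O(h^3),
\end{equation}
which is the de Donder term used in \cite{XLXH}. This completes the proof.

\subsection{Effective deformed action}

The description on the saddle metric follows from conservation of $H$. Equation \eqref{tr2} reads
\begin{equation}
S^{(\lambda)}[\hg,\psi]=\hat S[g^*,\psi]-\lambda\,\cO[g^*;\hat T^*],
\end{equation}
which has the form of the dressing relation for local quadratic flows \cite{MNT}. When $T^{(\lambda)}$ is conserved, \eqref{start} also gives
\begin{equation}
\partial_\lambda S^{(\lambda)}[\hg,\psi]=\cO\big[\hg;T^{(\lambda)}\big]=\cO\big[g^*;\hat T^*\big]=-\frac1{\lambda^2}\WE[g^*].
\end{equation}
The equality of the first and last expressions is the local flow on the deformed metric found in \cite{XLXH}. The middle expressions identify it, for every seed, with one and the same stress-tensor operator.

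\section{Examples and consistency checks}\label{sec:examples}

In this section we test \eqref{key} by direct calculation, and show that the evolution of the metric in \eqref{cov} cannot simply be dropped.

\subsection{Second order on a flat background}

Set $c=0$ and $l=1$. Freezing $\gamma_\tau=\gamma$ in \eqref{cov} gives
\begin{equation}\label{frozen}
\cO_0[\gamma;T]=Q_\gamma(t_0),\qquad
Q_g(t)=\frac12\big(t,\cD L_g^{-1}t\big)_g=\underset{s}{\operatorname{ext}}\Big[(t,\cD s)_g-\frac12(s,\cD L_gs)_g\Big].
\end{equation}
The kernel used on general metrics in \cite{LXH,XLXH,LLLH} also omits the Ricci term of $L_g$. We call the resulting operator $\cO_1$. All three operators agree on the flat metric.

Along \eqref{ricci} and \eqref{heat}, $dQ/d\tau=-(t,\cD t)+\delta_{-2E}Q$, where the variation is taken at fixed $t_{\mu\nu}$. Integrating over $\tau$ gives
\begin{equation}\label{correction}
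\cO=\cO_0+\int_0^\infty d\tau\,\big(\delta_{-2E}Q\big)_{\gamma_\tau}(t_\tau).
\end{equation}
Consider the vertex with two legs $t$ of momenta $k_1,k_2$ and one metric leg $h$ of momentum $k_3$, with $B(h)=0$. Then $-2E=-k_3^2h$, and \eqref{correction} multiplies the vertex of $Q$ by
\begin{equation}
\frac{k_1^2+k_2^2}{k_1^2+k_2^2+k_3^2}.
\end{equation}
The average of this factor over the three legs is $2/3$, the number found in section~\ref{sec:average}.

For an explicit test, take
\begin{equation}
ds^2=e^{2\nu(r)}dr^2+e^{2\phi(r)}(dy_1^2+dy_2^2)+d\vec z^{\,2},\qquad\vec z\in\mathbb R^{d-3}.
\end{equation}
A dot denotes $\partial_r$, and integrals are per unit transverse volume. For $\nu=0$,
\begin{equation}
R_{rr}=-2(\ddot\phi+\dot\phi^2),\qquad R_{yy}=-\frac12\partial_r^2e^{2\phi},\qquad\WE=\int dr\,e^{2\phi}\dot\phi^2 .
\end{equation}
Let $s$ have orthonormal components $\operatorname{diag}(2f,f,f,0,\dots,0)$. Let $t$ be diagonal, with equal $y$ components and no $z$ components. For general $\nu$,
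\begin{align}
(t,\cD s)&=-2\int dr\,e^{\nu}\,t_{yy}f,\notag\\
(s,\cD Ls)&=-\int dr\,e^{2\phi}\Big[2e^{-\nu}\dot f^2+4f^2\,\partial_r(e^{-\nu}\dot\phi)\Big].\label{forms}
\end{align}
To check the second line at $\nu=0$, add $|\nabla s|^2=6\dot f^2+4\dot\phi^2f^2$, the trace term $-8\dot f^2$ and the curvature term $-4(\ddot\phi+\dot\phi^2)f^2$. Reparametrizing $r$ restores $\nu$.

For $\nu=0$ and $t=E$, the extremum in \eqref{frozen} lies at $f=\phi$ to first order. By stationarity, this determines $Q$ through cubic order, and \eqref{forms} gives
\begin{equation}\label{defect0}
\cO_0[g;T_W]+\WE=2\int dr\,\phi^2\ddot\phi+O(\phi^4)=-4\int dr\,\phi\dot\phi^2+O(\phi^4).
\end{equation}
Omitting the Ricci term of $L_g$ adds $\int(\cD s)^{\mu\nu}R_\mu{}^\rho s_{\nu\rho}=2\int\phi^2\ddot\phi$. Thus
\begin{equation}\label{defect1}
\cO_1[g;T_W]+\WE=-8\int dr\,\phi\dot\phi^2+O(\phi^4).
\end{equation}
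The vertex of $\int\phi\dot\phi^2$ is $k_1^2+k_2^2+k_3^2\neq0$, so both operators violate the exactness condition.

Now evaluate the correction \eqref{correction}. At leading order $f=e^{\tau\partial_r^2}\phi$ and $t_{yy}=-\ddot f$. The variation $-2E$ corresponds to $\delta\nu=2\ddot f$ and $\delta\phi=\ddot f$. From \eqref{forms},
\begin{equation}
\delta_{-2E}Q=\int dr\,\big(4f\ddot f^2+2f^2\partial_r^4f\big)=8\int dr\,f\ddot f^2=-4\frac{d}{d\tau}\int dr\,f\dot f^2 .
\end{equation}
The correction is therefore $+4\int\phi\dot\phi^2$. It cancels \eqref{defect0}, as \eqref{key} requires.

The defect \eqref{defect1} changes the deformed action even for conserved sources. Take the conserved source whose linearized field $h_{[1]}$ is gauge equivalent to $2\phi\,(dy_1^2+dy_2^2)$. Then $\hat S'=-\WE''h_{[1]}$. By \eqref{second}, the $\lambda^2$ coefficients of the flows of $\cO_1$ and $\cO$ differ by half the cubic part of $(\cO_1-\cO)[g;T_W]$, evaluated on $h_{[1]}$. This cubic part is the lowest term of an invariant functional, so it is invariant under linearized gauge transformations and is given by \eqref{defect1}. Hence
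\begin{equation}
S^{(\lambda)}\big|_{\cO_1}-S^{(\lambda)}\big|_{\cO}=-4\lambda^2\int dr\,\phi\dot\phi^2+O(\lambda^3).
\end{equation}
In every dimension $d\geq3$, the flow defined by the ordinary Green's function thus differs from Einstein gravity at order $\lambda^2$. This does not contradict \cite{LXH,XLXH,LLLH}, which use that kernel only at first order.

\subsection{Finite coupling on a hyperbolic background}

Let $\hg$ be a closed hyperbolic metric of volume $V$, and take the vacuum-energy seed $\hat S=\rho\int\sqrt g$. By local isotropy, every vertex and propagator maps constant multiples of $\hg$ to constant multiples of $\hg$. The flow therefore closes on the metrics $\gamma=x\hg$ with constant $x>0$.

With $y=e^{2c\tau}$, the solutions of \eqref{ricci} and \eqref{heat} are
\begin{equation}
\gamma_\tau=\big(1+(x-1)y\big)\hg,\qquad t_\tau=\frac{4\,x^{2-d/2}\,\partial_xS}{d(d-2)V}\;y\,\hg .
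\end{equation}
Equation \eqref{cov} becomes
\begin{equation}\label{reduced}
\partial_\lambda S=\frac{4\,x^{4-d}(\partial_xS)^2}{d(d-2)\,c\,l^2V}\int_0^1dy\,y\,\big(1+(x-1)y\big)^{d/2-2}.
\end{equation}
The gravitational action satisfies $\partial_x\WE=\frac14d(d-2)\,c\,l^2V\,x^{d/2-2}(1-x)$. Inserting this in the right side of \eqref{reduced} gives
\begin{equation}
\frac14d(d-2)\,c\,l^2V\int_1^xdz\,(z-1)z^{d/2-2}=-\WE(x).
\end{equation}
This confirms \eqref{key} for all $x>0$, without any expansion.

In four dimensions, \eqref{reduced} reduces to $\partial_\lambda S=(\partial_xS)^2/(4cl^2V)$, with solution
\begin{equation}
S^{(\lambda)}(x)=\frac{\rho Vx^2}{1-\lambda\rho/(cl^2)} .
\end{equation}
On the gravity side, $\hat S+\WE/\lambda=\rho Vx^2-cl^2V(x-1)^2/\lambda$. Its extremal value is $\rho V/(1-\lambda\rho/(cl^2))$, which equals $S^{(\lambda)}(1)$ at finite $\lambda$.

\section{Conclusion and outlook}\label{sec:conclusion}

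We have extended the leading-order bilocal deformation of \cite{LXH,XLXH} to a flow that is exact to all orders. A bilocal flow reproduces a nondegenerate gravitational action precisely when \eqref{eikonal} holds, and \eqref{average} solves this condition for every such action. For Einstein gravity, the covariant operator \eqref{cov} generates all tree-level graviton self-interactions, for every covariant seed. Three questions remain open.
\begin{itemize}
\item \textbf{Quantum corrections.} Our kernel differs from the one in \cite{XLXH,LLLH} at first order in the Ricci tensor. This is the order that determines the induced Newton constant, so those calculations should be repeated with a kernel that obeys \eqref{eikonal}.
\item \textbf{Choice of kernel.} Condition \eqref{eikonal} constrains only the contraction of $\cG$ with $W'$, so the kernel is not unique. All solutions for a given nondegenerate $W$ give the same classical action on $\hg$, but they may differ at loop level.
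\item \textbf{Other backgrounds.} Negative modes of $\hat L$ make the integral in \eqref{cov} diverge. On such backgrounds, including the sphere, we have only the gauge-fixed kernel \eqref{average}.
\end{itemize}

\appendix

\section{Convergence of the Ricci-flow kernel}\label{app}

Write $\gamma=\hg+h$ and $\gamma_\tau=\hg+\sum_{n\geq1}h_n(\tau)$, with $h_n$ of degree $n$ in $h$. In setting (A), let $\mu>0$ be the lowest eigenvalue of $\hat L$. Then $\|e^{-\tau\hat L}\|\leq e^{-\mu\tau}$ in every Sobolev norm defined by $\hat L$. In setting (B), let $\mu>0$ be the smallest squared momentum of a non-empty proper subset of the external legs. The same bound holds on these modes. No other modes enter, since $\cO$ is bilinear in $t$ and $\WE$ has no linear term.

\paragraph{Existence and uniqueness.}
We use a linear version of DeTurck's argument \cite{DeTurck}. At degree $n$, equation \eqref{ricci} is
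\begin{equation}\label{order}
\partial_\tau h_n=-\hat Lh_n-2\hat\nabla_{(\mu}B_{\nu)}(h_n)+J_n,
\end{equation}
where $J_n$ is local in $h_1,\dots,h_{n-1}$. By \eqref{comm}, the vector $b_n=B(h_n)$ must satisfy $\partial_\tau b_n=B(J_n)$, which fixes it from its initial value. With this $b_n$ in place of $B(h_n)$, equation \eqref{order} is an inhomogeneous heat equation and has a unique solution. For that solution, $w=B(h_n)-b_n$ obeys $\partial_\tau w=-\hat Nw$ with $w(0)=0$. Hence $w=0$, and \eqref{order} holds. Each order of \eqref{heat} is also an inhomogeneous heat equation with operator $\hat L$.

\paragraph{Decay.}
Call a quantity \emph{decaying} if each of its norms is bounded by a polynomial in $\tau$ times $e^{-\mu\tau}$. Let $E_n$ be the part of $E[\gamma_\tau]$ of degree $n$. Suppose that $h_m$ is bounded and $E_m$ is decaying for all $m<n$. By \eqref{Eheat},
\begin{equation}
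E_n(\tau)=e^{-\tau\hat L}E_n(0)+\int_0^\tau d\tau'\,e^{-(\tau-\tau')\hat L}F_n(\tau'),
\end{equation}
where each term of $F_n$ is a local product of one $E_m$ and some $h_j$, with $m,j<n$. Thus $F_n$ is decaying, and so is $E_n$. Since $\partial_\tau h_n=-2E_n$, the coefficient $h_n$ is bounded and has a limit. This closes the induction, which starts from $F_1=0$. The same formula shows that every coefficient of $t_\tau$ is decaying. Hence \eqref{cov} converges at every order.

These coefficients are built from local operations, heat operators and time integrals. In (A), each such operation is continuous on Sobolev spaces of either sign, with a finite loss of derivatives, when the other arguments are smooth. Any one argument may therefore be a distribution, so the functional derivatives of $\cO$ are smooth, as required in section~\ref{sec:setup}. In (B), the time integrals give rational functions of the momenta.

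\paragraph{End point.}
The limit $\gamma_\infty$ exists at every order and satisfies $E[\gamma_\infty]=0$. Replacing $h$ by $\epsilon h$, we find
\begin{equation}
\frac{d}{d\epsilon}\WE[\gamma_\infty]=\big\langle\WE'[\gamma_\infty],\partial_\epsilon\gamma_\infty\big\rangle=0 .
\end{equation}
Therefore $\WE[\gamma_\infty]=\WE[\hg]=0$, as used in \eqref{key}.

\end{document}
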